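\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{\pmb\sigma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\Dom{\mathcal D}
\def\Ha{\mathcal H}
\def\W{\mathcal W}
\def\L{\mathscr L}
\def\trb{\mathscr T}
\def\kerb{\mathscr K}
\def\target{\mathscr G}
\def\agen{\mathfrak a}
\def\bgen{\mathfrak b}
\def\gen{\mathfrak g}
\def\m{\mathfrak m}
\def\Ext{\mathfrak E}
\def\eps{\varepsilon}
\def\minus{\backslash}
\def\bA{\,{}^b\!A}
\def\open#1{\mathring{#1}}

\begin{document}

\title[The Fredholm theorem for wedge operators]{A short proof of the Fredholm theorem for first order elliptic wedge operators}
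\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krainer and Mendoza that elliptic boundary value problems for first order wedge operators are Fredholm. As in their theorem, the indicial roots may vary and branch along the edge, and the boundary condition may involve a pseudodifferential projection.

The proof rests on one existence statement, obtained by freezing coefficients and applied once to the problem and once to an adjoint system. It uses no edge pseudodifferential calculus, no description of the domains of the operator, and no $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

We give here a direct proof of the main result of Krainer and Mendoza \cite{KrMe16}, the Fredholm property of elliptic boundary value problems for wedge operators of first order. The hypotheses, the spaces and the conclusion are theirs. We recall the problem first and then explain the argument.

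Let $\M$ be a compact manifold whose boundary $\N$ fibers over a manifold $\Y$, the edge, with fibers $\Z_y$. A first order wedge operator is a first order differential operator on the interior $\open\M$ which near $\N$ has the form
\begin{equation}\label{LocalA}
A=a\,\partial_x+\sum_{j=1}^q b_jD_{y_j}+x^{-1}S.
\end{equation}
Here $x$ is a defining function for $\N$, the $y_j$ are coordinates on $\Y$, $a$ and $b_j$ are bundle homomorphisms, and $S=S(x,y)$ is a first order operator along the fibers. All coefficients are smooth up to $x=0$. When the fibers are points, this class contains the regular differential operators.

The boundary values appropriate for $A$ are sums of terms $x^\lambda\log^\ell x$ whose exponents depend on $y$. They are sections of the trace bundle $\trb\to\Y$ of \cite{KrMe13}, and their regularity is measured in Sobolev spaces whose order involves the endomorphism $\gen=x\partial_x+1/2$ of $\trb$. A boundary value problem is represented by an operator
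\begin{equation}\label{IntroOperator}
H^1_\trb(\M;E)\ni u\mapsto (Au,\Pi B\gamma_Au)\in L^2(\M;F)\oplus \Pi H^{1-\mu+\agen}(\Y;\target),
\end{equation}
where $\gamma_A$ takes boundary values, $B$ is a pseudodifferential operator on $\Y$, and $\Pi$ is a pseudodifferential projection. Theorem~\ref{Main} states that \eqref{IntroOperator} is Fredholm under the natural ellipticity conditions.

Our first observation is that only an existence theorem is needed. A bounded operator with finite-dimensional kernel and cokernel is Fredholm, and by Green's formula the kernel of \eqref{IntroOperator} annihilates the range of an adjoint system. It therefore suffices to show that a system with surjective boundary symbol has range of finite codimension. This is Proposition~\ref{Existence}. It allows an auxiliary unknown on $\Y$ in the boundary condition, which accommodates both the adjoint system and the projection $\Pi$.

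The second observation is that an existence theorem asks us to produce elements of $H^1_\trb$, but never to decompose a given one. We can thus work in one chart at a time, with an explicit extension operator that need not be compatible with those of other charts (Section~\ref{sec-Extension}).

The third concerns the variable exponents. The function $x^{\lambda(y)-\lambda(0)}$ is not uniformly close to $1$ for small $y$. However, a cut-off multiple of $x^{\lambda(y)}$ depends smoothly on $y$ as an element of $L^2(dx)$, and the extension operator is made from such elements by unitary dilations. Freezing $y$ therefore causes an error of small norm. The frozen problem is solved by the Fourier transform, and a Neumann series removes the error.

Apart from textbook analysis, we quote only the formal rules for the operators on $\Y$ in terms of which the theorem is stated. They are due to Krainer and Mendoza \cite{KrMe15} and are listed in Appendix~\ref{app-Calculus}. No result of \cite{KrMe16} is used.

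\medskip
The original proof, which is to our knowledge the only previous one in this generality, runs as follows. It starts from Mazzeo's edge regularity theory \cite{Mazz91} and the determination of the minimal domain by Gil, Krainer and Mendoza \cite{GiKrMe13}. It constructs a global extension operator, splits $H^1_\trb$, and shows that the kernels of the normal family form a smooth bundle. It then removes the Atiyah--Bott obstruction by doubling and an identity in $K$-theory, and removes $\Pi$ by a Fredholm theorem for Toeplitz operators. Finally it appeals to the Fredholm theorem of Schulze's edge calculus \cite{Schu91}. None of these steps occurs below. Several of them are of independent interest, and we do not reprove them. For operators of higher order with constant indicial roots, see Mazzeo and Vertman \cite{MaVe14}.

The individual devices we use have a history. Our extension operator is a local version of the one in \cite[Section 7]{KrMe16} composed with an order reduction, a combination that is used in that paper. It is a potential operator in the sense of Schulze. Freezing coefficients along an edge, followed by Fourier transformation and scaling, goes back to Maz'ya and Plamenevskii, see \cite{NaPl94}. Hartmann, Lesch and Vertman \cite{HaLeVe18} use it to avoid singular calculi for Dirac operators that need no boundary condition. Lemma~\ref{Cone} is a simple case of the known structure of domains of cone operators \cite{Le97,GiMe03}. Controlling a kernel through the adjoint problem is classical \cite{LiMa72}, and adjoining $I-\Pi$ is a familiar device for operators of Toeplitz type, cf.\ Seiler \cite{Sei12}.

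\section{Wedge operators and their symbols}\label{sec-Symbols}

The fibers $\Z_y$ are closed manifolds. They, and the dimension $q$ of $\Y$, may differ from one component of $\Y$ to another. Let $E,F\to\M$ be Hermitian vector bundles. We form $L^2(\M;E)$ with a smooth positive density $\m$; this is the space $x^{-1/2}L^2_b(\M;E)$ of \cite{KrMe16}. Fix a collar $[0,\eps_0]\times\N$ with first coordinate $x$, and identify $E$ and $F$ over it isometrically with the pull-backs of their restrictions to $\N$. In the collar $\m=\rho\,dx\,\m_\N$ with $\rho=1$ at $x=0$. A fixed smooth positive density $\m_\Y$ and $\m_\N$ determine densities on the fibers. A cut-off function is an element of $C_c^\infty([0,\eps_0))$ equal to $1$ near $0$. We fix one, $\omega$.

By a \emph{chart} centered at $y_0\in\Y$ we mean coordinates with $y_0=0$, defined near the closure of the unit ball $U\subset\R^q$, together with the following trivializations. The fibration is a product with fiber $\Z=\Z_{y_0}$, the bundles $E$ and $F$ are pulled back from $\Z$, and each bundle on $\Y$ under discussion has a $\delta$-admissible frame (Appendix~\ref{app-Calculus}). Such charts exist for every $y_0$.

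Let $A$ act from sections of $E$ to sections of $F$ and have the form \eqref{LocalA} in charts. We assume throughout that $A$ is $w$-elliptic:
\begin{equation}\label{wElliptic}
\begin{gathered}
A\text{ is elliptic on }\open\M,\text{ and at }x=0\\
i\xi a+\textstyle\sum_j\eta_jb_j+\sym(S)(\zeta)\text{ is invertible for }(\xi,\eta,\zeta)\neq0.
\end{gathered}
\end{equation}
A superscript $0$ will denote the value of a coefficient at $x=0$. The normal family of $A$ associates with $\pmb\eta=\eta\cdot dy\in T_y^*\Y$ the operator
\begin{equation*}
A_\wedge(\pmb\eta)=A_\wedge(y,\eta)=a^0\partial_x+\sum_j\eta_jb_j^0+x^{-1}S^0
\end{equation*}
on $\R_+\times\Z_y$. It acts between the spaces $\Ha_E=L^2(\R_+,dx;L^2(\Z_y;E))$ and $\Ha_F$, on which $(\kappa_\varrho u)(x)=\varrho^{1/2}u(\varrho x)$ is unitary, and
\begin{equation}\label{Homogeneity}
A_\wedge(\varrho\pmb\eta)\kappa_\varrho=\varrho\,\kappa_\varrho A_\wedge(\pmb\eta),\quad\varrho>0.
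\end{equation}
In a chart we use the spaces $\Ha_E$, $\Ha_F$ of the central fiber for all $y$, which changes norms only up to equivalence. Taylor's formula gives
\begin{equation}\label{Split}
A=A_\wedge(y,D_y)+A',
\end{equation}
where $A'$ is a combination, with bounded coefficients, of $I$, $x\partial_x$, the $xD_{y_j}$, and first order derivatives along $\Z$.

Since $a^0$ is invertible, the indicial operator $\bA_y=A_\wedge(y,0)$ can be written as
\begin{equation*}
\bA_y=a^0(\partial_x-x^{-1}G_y),\qquad G_y=-(a^0)^{-1}S^0.
\end{equation*}
The boundary spectrum at $y$ consists of the $\sigma$ for which $i\sigma$ is an eigenvalue of $G_y$. So the hypothesis of \cite{KrMe16} that it avoids $\Im\sigma=\pm1/2$, our second standing assumption, reads
\begin{equation}\label{NoRoots}
\text{no }G_y\text{ has an eigenvalue }\lambda\text{ with }\Re\lambda=\pm1/2.
\end{equation}

By \eqref{wElliptic}, $\lambda-G_y$ is elliptic with parameter in a sector around the imaginary axis. Hence $G_y$ has discrete spectrum, with finite-dimensional generalized eigenspaces consisting of smooth sections, and
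\begin{equation}\label{Resolvent}
\|(\lambda-G_y)^{-1}\|_{L^2\to H^1}+|\lambda|\,\|(\lambda-G_y)^{-1}\|_{L^2\to L^2}\leq C
\end{equation}
for large $\lambda$ in that sector \cite[\S9]{Shubin}. By \eqref{NoRoots} and the compactness of $\Y$, there are $\delta_0>0$ and a rectangular contour $\Gamma\subset\{|\Re\lambda|\leq1/2-\delta_0\}$ that encloses, for every $y$, all eigenvalues of $G_y$ in the strip $|\Re\lambda|\leq 1/2$. The estimate \eqref{Resolvent} holds in the part of the strip outside $\Gamma$.

The formal adjoint $A^\star$ equals $-a^*\partial_x+\sum b_j^*D_{y_j}+x^{-1}S^*$ up to a homomorphism that is smooth up to $x=0$. Its normal family $A^\star_\wedge(\pmb\eta)$ is therefore the formal adjoint of $A_\wedge(\pmb\eta)$. Marking all objects attached to $A^\star$ with $\star$, we find
\begin{equation}\label{Gstar}
(a^0)^*G_y^\star=-G_y^*\,(a^0)^*,
\end{equation}
where $G_y^*$ is the adjoint of $G_y$ in $L^2(\Z_y;E)$. In particular, $A^\star$ satisfies \eqref{wElliptic} and \eqref{NoRoots}.

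\section{Trace bundles}\label{sec-TraceBundles}

Let $\trb_y$ be the space of solutions of $\bA_y\tau=0$ that are finite sums of terms $x^\lambda\log^\ell x\,u_{\lambda\ell}(z)$ with $|\Re\lambda|<1/2$. The following facts are known from \cite{KrMe13,KrMe16}. For first order operators they can be read off from a Riesz projection.

\begin{lemma}\label{TraceBundle}
\begin{enumerate}[(1)]
\item The $\trb_y$ form a vector bundle $\trb\to\Y$ whose smooth sections are those that are smooth on $(0,\infty)\times\N$. The operator $\gen=x\partial_x+1/2$ is a smooth endomorphism of $\trb$ with spectrum in $0<\Re\lambda<1$, and $\kappa_\varrho=\varrho^{\gen}$ on $\trb$.
\item A smooth local section of $\trb$, and each of its derivatives with respect to $x\partial_x$, $y$ and $z$, is $O(x^{-1/2+\delta_0})$ as $x\to0$ and $O(x^{1/2-\delta_0})$ as $x\to\infty$, locally uniformly in $y$.
\item For $\tau\in\trb_y$ and $\tau'\in\trb^\star_y$ the number
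\begin{equation*}
\beta_y(\tau,\tau')=-\big(a^0\tau(x),\tau'(x)\big)_{L^2(\Z_y)}
\end{equation*}
is independent of $x$. The pairing $\beta$ is smooth and nondegenerate, and the adjoint of $\gen$ with respect to it is $1-\gen^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_y=\frac1{2\pi i}\oint_\Gamma(\lambda-G_y)^{-1}d\lambda$. The equation for $\tau$ is $x\partial_x\tau=G_y\tau$, so the elements of $\trb_y$ are exactly the sections
\begin{equation*}
\tau=x^{G_y}v=\frac1{2\pi i}\oint_\Gamma x^\lambda(\lambda-G_y)^{-1}v\,d\lambda,\qquad v=\tau(1)\in\operatorname{ran}p_y.
\end{equation*}
In a chart the resolvent depends smoothly on $(y,\lambda)\in\overline U\times\Gamma$ as an operator on each $H^s(\Z)$. Thus the ranges of the finite rank projections $p_y$ form a smooth bundle, and (1) and (2) follow from the integral formula.

By \eqref{Gstar},
\begin{equation*}
(a^0G_y\tau,\tau')+(a^0\tau,G^\star_y\tau')=0.
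\end{equation*}
This shows that $\beta_y$ is independent of $x$, and it identifies the adjoint of $\gen$. Again by \eqref{Gstar}, $(a^0)^*$ maps $\operatorname{ran}p_y^\star$ onto the range of the Hilbert space adjoint $p_y^*$. The ranges of a projection and of its adjoint are in duality, so $\beta_y$ is nondegenerate.
\end{proof}

\section{The domains of the normal family}\label{sec-Domains}

Fix $y$. The maximal domain of $A_\wedge(\pmb\eta)$ consists of the $u\in\Ha_E$ with $A_\wedge(\pmb\eta)u\in\Ha_F$, and the minimal domain is the closure of $C_c^\infty$ in the graph norm. Let $\dot V$ and $V=\dot V\cap\Ha_E$ be the Hilbert spaces of sections of $E$ over $\R_+\times\Z_y$ with norms
\begin{equation*}
\|w\|_{\dot V}^2=\int_0^\infty\big(\|\partial_xw\|^2_{L^2(\Z_y)}+x^{-2}\|w\|^2_{H^1(\Z_y)}\big)\,dx,\qquad
\|w\|_V^2=\|w\|^2_{\dot V}+\|w\|^2_{\Ha_E}.
\end{equation*}
Multiplying by $\omega(x/n)(1-\omega(nx))$ and mollifying shows that $C_c^\infty$ is dense in both. Note that $\|\kappa_\varrho w\|_{\dot V}=\varrho\|w\|_{\dot V}$.

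\begin{lemma}\label{Cone}
The operator $\bA_y:\dot V\to\Ha_F$ is an isomorphism. For every $\pmb\eta\in T_y^*\Y$,
\begin{equation*}
\Dom_{\min}(A_\wedge(\pmb\eta))=V,\qquad \Dom_{\max}(A_\wedge(\pmb\eta))=V\oplus\omega\trb_y.
\end{equation*}
Put $\gamma_\wedge(w+\omega\tau)=\tau$. Then for $u\in\Dom_{\max}(A_\wedge(\pmb\eta))$ and $v\in\Dom_{\max}(A^\star_\wedge(\pmb\eta))$,
\begin{equation}\label{ConeGreen}
(A_\wedge(\pmb\eta)u,v)-(u,A^\star_\wedge(\pmb\eta)v)=\beta_y(\gamma_\wedge u,\gamma^\star_\wedge v).
\end{equation}
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde u(\lambda)=\int_0^\infty x^{-\lambda}u\,dx/x$ maps $x^cL^2(dx/x)$ isomorphically onto $L^2$ of the line $\Re\lambda=c$, and it turns $x\bA_y$ into $a^0(\lambda-G_y)$. The first assertion is thus \eqref{Resolvent} on the line $\Re\lambda=1/2$. Since $A_\wedge(\pmb\eta)-\bA_y$ is bounded from $\Ha_E$ to $\Ha_F$, the graph norm is equivalent to $\|\cdot\|_V$ on $V$, and the minimal domain is $V$.

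Let $u$ be in the maximal domain. Choose $w\in\dot V$ with $\bA_yw=\bA_yu$ and put $h=u-w$. Then $\bA_yh=0$, so $h$ is smooth, and $g=(x\partial_x-G_y)(\omega h)=x\omega'h$ belongs to $C_c^\infty$. We have
\begin{equation*}
\omega h\in x^{-1/2}L^2(dx/x),\qquad (1-\omega)h\in x^{1/2}L^2(dx/x),
\end{equation*}
and $(x\partial_x-G_y)((1-\omega)h)=-g$. Mellin inversion gives
\begin{equation*}
h=\frac1{2\pi i}\Big(\int_{\Re\lambda=-1/2}-\int_{\Re\lambda=1/2}\Big)x^\lambda(\lambda-G_y)^{-1}\widetilde g(\lambda)\,d\lambda.
\end{equation*}
As $\widetilde g$ is entire and decays rapidly in the strip, $h$ is a finite sum of residues. Hence $h\in\trb_y$. By Lemma~\ref{TraceBundle}(2), $(1-\omega)h\in\dot V$, so $u-\omega h=w+(1-\omega)h\in\dot V\cap\Ha_E=V$. Conversely, $\omega\trb_y$ lies in the maximal domain. The sum is direct because $x^{-1}\tau$ is not square integrable near $x=0$ for any nonzero $\tau\in\trb_y$.

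By density it suffices to prove \eqref{ConeGreen} for $u\in C_c^\infty+\omega\trb_y$ and $v\in C_c^\infty+\omega\trb_y^\star$. Integration by parts over $x>\eps$ then leaves the term $-(a^0u(\eps),v(\eps))$, which equals the right hand side for small $\eps$.
\end{proof}

\section{The space $H^1_\trb$}\label{sec-H1}

Write $\dot C^\infty(\M;E)$ for the smooth sections that vanish to infinite order at $\N$, and set
\begin{equation*}
C^\infty_\trb(\M;E)=\dot C^\infty(\M;E)\oplus\omega\,C^\infty(\Y;\trb),\qquad\gamma_A(w+\omega\tau)=\tau.
\end{equation*}
If $u\in C^\infty_\trb(\M;E)$, then $u$ and $Au$ are in $L^2$, by \eqref{Split} and Lemma~\ref{TraceBundle}(2).

\begin{definition}[\cite{KrMe16}]
$H^1_\trb(\M;E)$ is the completion of $C^\infty_\trb(\M;E)$ in the norm given by
\begin{equation*}
\|u\|^2_{H^1_\trb}=\|u\|^2_{L^2}+\|Au\|_{L^2}^2+\|\gamma_Au\|^2_{H^{1-\gen}(\Y;\trb)}.
\end{equation*}
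\end{definition}

The maps $A$ and $\gamma_A$ extend to this space by continuity. The spectrum of $1-\gen$ lies in $\Re\lambda>0$, so $H^{1-\gen}(\Y;\trb)\subset L^2(\Y;\trb)$ by \eqref{Embedding}. Therefore $\{\tau,\tau'\}=\int_\Y\beta(\tau,\tau')\,\m_\Y$ is continuous on $H^{1-\gen}(\Y;\trb)\times H^{1-\gen^\star}(\Y;\trb^\star)$.

\begin{lemma}\label{GreenLemma}
For $u\in H^1_\trb(\M;E)$ and $v\in H^1_{\trb^\star}(\M;F)$,
\begin{equation}\label{Green}
(Au,v)-(u,A^\star v)=\{\gamma_Au,\gamma_{A^\star}v\}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous, so let $u\in C^\infty_\trb$ and $v\in C^\infty_{\trb^\star}$. Integration by parts outside $\{x<\eps\}$ leaves $-\int_{x=\eps}(au,v)\rho\,\m_\N$. Since $a\rho=a^0+O(x)$, Lemma~\ref{TraceBundle} shows that this equals $\{\gamma_Au,\gamma_{A^\star}v\}+O(\eps^{2\delta_0})$.
\end{proof}

By \eqref{Green}, the image of $u$ in $L^2$ determines $\gamma_Au$, so $H^1_\trb(\M;E)$ is a space of sections. In \cite{KrMe16} the pairing $\beta$ is defined by \eqref{ConeGreen} with $\pmb\eta=0$, and the trace maps are defined by \eqref{ConeGreen} and \eqref{Green} with $v$ a cut-off element, respectively smooth section, of $\trb^\star$. Our $\gamma_\wedge$, $\gamma_A$ and $H^1_\trb$ thus coincide with the objects in that paper.

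\section{The extension operator}\label{sec-Extension}

In this section we work in one chart and assume $q\geq1$. We write
\begin{equation*}
\op(p)\phi(y)=(2\pi)^{-q}\int e^{iy\cdot\eta}p(y,\eta)\widehat\phi(\eta)\,d\eta,
\end{equation*}
and $\equiv$ means equality modulo a compact operator. All we need about vector-valued symbols is the following standard estimate.

\begin{lemma}\label{OpLemma}
Let $H$ be a Hilbert space. Let $p(y,\eta)\in\L(\C^n,H)$ be measurable in $\eta\in\R^q$ and smooth in $y\in\overline U$, and suppose that
\begin{equation*}
\nu(\eta)=\max_{|\alpha|\leq q+1}\ \sup_{y\in U}\|\partial_y^\alpha p(y,\eta)\|
\end{equation*}
is bounded. Then:
\begin{enumerate}[(1)]
\item $\op(p):L^2(\R^q;\C^n)\to L^2(U;H)$ has norm at most $C\sup\nu$;
\item $\op(p)-\op(p(0,\cdot))$ has norm $O(\eps)$ as a map into $L^2(\{|y|<\eps\};H)$;
\item $\op(p)$ is compact if $\nu(\eta)\to0$ as $|\eta|\to\infty$.
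\end{enumerate}
\end{lemma}

\begin{proof}
For a Schwartz function $\phi$ put $f(y',y)=\op(p(y',\cdot))\phi(y)$. The Sobolev embedding in $y'$, followed by Plancherel's theorem in $y$, gives
\begin{equation*}
\int_{\R^q}\|f(\cdot,y)\|^2_{C^1(\overline U;H)}dy\leq C\int_{\R^q}\|f(\cdot,y)\|^2_{H^{q+1}(U;H)}dy\leq C'\int\nu(\eta)^2|\widehat\phi(\eta)|^2d\eta.
\end{equation*}
Now (1) follows from $\op(p)\phi(y)=f(y,y)$, and (2) from the mean value theorem applied to $f(y,y)-f(0,y)$. For (3), the part of $p$ in $|\eta|\leq r$ gives a Hilbert--Schmidt operator, and by (1) the remainder tends to zero in norm as $r\to\infty$.
\end{proof}

Let $\pmb\tau(y):\C^N\to\trb_y$ be the frame of $\trb$ in the chart. Let $\vartheta\in C^\infty(\R^q)$ vanish near $0$ and equal $1$ for $|\eta|\geq1$. Define $\Ext=\op(e)$, where
\begin{equation*}
e(y,\eta)=\vartheta(\eta)|\eta|^{-1}\kappa_{|\eta|}\big(\omega\pmb\tau(y)\big):\C^N\to\Ha_E.
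\end{equation*}
Since $\kappa_\varrho=\varrho^\gen$ on $\trb$, we also have
\begin{equation}\label{eAndk}
e(y,\eta)=\omega(x|\eta|)\,k(y,\eta),\qquad k(y,\eta)=\vartheta(\eta)|\eta|^{\gen(y)-1}\pmb\tau(y).
\end{equation}
For $\eta\neq0$ put
\begin{equation*}
c(y,\eta)=\kappa_{|\eta|}A_\wedge(y,\eta/|\eta|)\,\omega\pmb\tau(y)
=\kappa_{|\eta|}\Big(\omega'a^0+\omega\sum_j\frac{\eta_j}{|\eta|}b_j^0\Big)\pmb\tau(y).
\end{equation*}
By Lemma~\ref{TraceBundle}(2), $\omega\pmb\tau$ and its derivatives with respect to $x\partial_x$ and $z$ are smooth functions of $y$ with values in $\L(\C^N,\Ha_E)$. As $\kappa_{|\eta|}$ is unitary and does not depend on $y$, Lemma~\ref{OpLemma} applies to $e$ and $c$.

Finally, let $\W$ be the space of all $w\in L^2(\R^q;\dot V)$ with $\nabla_yw\in L^2(\R^q;\Ha_E^q)$, with its natural Hilbert norm. Cutting off in $x$ as in Section~\ref{sec-Domains}, then in $y$, and mollifying shows that $C_c^\infty(\R_+\times\R^q\times\Z;E)$ is dense in $\W$.

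\begin{proposition}\label{Extension}
Let $\psi=\psi_1(x)\psi_0(y)$, with $\psi_1$ a cut-off function and $\psi_0\in C_c^\infty(U)$. Then $\Theta(w,\phi)=\psi(w+\Ext\phi)$ defines a bounded operator
\begin{equation*}
\Theta:\W\oplus L^2(\R^q;\C^N)\to H^1_\trb(\M;E),
\end{equation*}
and, as operators into $L^2(\M;F)$,
\begin{equation}\label{ATheta}
A\Theta(w,\phi)\equiv\psi\big(Aw+\op(c)\phi\big).
\end{equation}
If $Q\in\Psi(1-\gen,0)$ maps sections of $\trb$ to sections of a bundle $J$, and $d(y,\eta)=\sym(Q)(y,\eta/|\eta|)\pmb\tau(y)$, then, as operators into $L^2(\Y;J)$,
\begin{equation}\label{QTheta}
Q\gamma_A\Theta(w,\phi)\equiv\psi_0\op(d)\phi.
\end{equation}
\end{proposition}

The classes $\Psi(\cdot,\cdot)$ are defined in Appendix~\ref{app-Calculus}.

\begin{proof}
We compute on the dense subspace where $w$ and $\widehat\phi$ are in $C_c^\infty$. There \eqref{eAndk} gives $\Ext\phi=\op(k)\phi$ for small $x$. Hence $\Theta(w,\phi)\in C^\infty_\trb(\M;E)$, and
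\begin{equation*}
\gamma_A\Theta(w,\phi)=\psi_0\op(k)\phi.
\end{equation*}

Choose $\varphi\in C_c^\infty(U)$ equal to $1$ near $\supp\psi_0$. For any symbol $p$ of type $(1,\delta)$, the kernel of $\psi_0\op(p)(1-\varphi)$ is a Schwartz function, so this operator is compact from $L^2(\R^q)$ into every Sobolev space on $\Y$. By \ref{LocalSymbols} in the appendix, $\psi_0\op(k)\varphi\in\Psi(0,1-\gen)$. Thus $\psi_0\op(k)$ is bounded from $L^2(\R^q)$ to $H^{1-\gen}$. The operators $Q\psi_0\op(k)\varphi$ and $\psi_0\op(\vartheta d)\varphi$ belong to $\Psi(0,0)$ and have the same principal symbol, because
\begin{equation*}
\sym(Q)(y,\eta)=\sym(Q)(y,\eta/|\eta|)\,|\eta|^{1-\gen(y)}.
\end{equation*}
They therefore differ by a compact operator. Since $\psi_0\op((1-\vartheta)d)$ is compact by Lemma~\ref{OpLemma}(3), we obtain \eqref{QTheta}.

Next, Lemma~\ref{OpLemma}(3) shows that the operators
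\begin{equation}\label{CompactList}
\Ext,\quad \op(D_{y_j}e),\quad x\partial_x\Ext,\quad xD_{y_j}\Ext,\quad L\Ext
\end{equation}
are compact, where $L$ is any first order differential operator on $\Z$. Indeed, for each of their symbols $\nu(\eta)=O((1+|\eta|)^{-1})$. To see this, note that $x\partial_x$ and $L$ commute with $\kappa_\varrho$, that $x\kappa_\varrho=\varrho^{-1}\kappa_\varrho x$, and that $xD_{y_j}\Ext$ has symbol $x\eta_je+xD_{y_j}e$. By \eqref{Split}, $\psi A'\Ext$ is therefore compact. By \eqref{Homogeneity}, $A_\wedge(y,\eta)e(y,\eta)=\vartheta(\eta)c(y,\eta)$, so
\begin{equation*}
\psi A\Ext=\psi\op(\vartheta c)+\psi\sum_jb_j^0\op(D_{y_j}e)+\psi A'\Ext\equiv\psi\op(c).
\end{equation*}

The commutator $[A,\psi]$ is a bounded homomorphism, since $\psi$ does not depend on $z$. The map $(w,\phi)\mapsto w+\Ext\phi$ is compact into $L^2(\supp\psi)$. For $\Ext$ this is in \eqref{CompactList}. For $w$ it follows from Rellich's theorem on $\{x\geq\eps\}$ and the bound $\|w\|_{L^2(x<\eps)}\leq\eps\|w\|_\W$. Hence $[A,\psi](w+\Ext\phi)\equiv0$, which gives \eqref{ATheta}.

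The right hand side of \eqref{ATheta} is bounded, by \eqref{LocalA} and Lemma~\ref{OpLemma}(1). We have now bounded all three terms of the $H^1_\trb$ norm of $\Theta(w,\phi)$, and the assertions extend by continuity.
\end{proof}

\section{Solvability}\label{sec-Solvability}

The only assumptions on $A$ are still \eqref{wElliptic} and \eqref{NoRoots}. Let $J$ and $J'$ be vector bundles over $\Y$ with endomorphisms $\agen$ and $\agen'$. Let $Q\in\Psi(1-\gen,\agen)$ and $Q'\in\Psi(\agen',\agen)$ map sections of $\trb$ and of $J'$, respectively, to sections of $J$.

\begin{proposition}\label{Existence}
Suppose that for all $y\in\Y$ and $\pmb\eta\in T_y^*\Y\minus0$ the map
\begin{equation}\label{BoundarySymbol}
\begin{gathered}
\Dom_{\max}(A_\wedge(\pmb\eta))\oplus J'_y\to\Ha_F\oplus J_y,\\
(u,h)\mapsto\big(A_\wedge(\pmb\eta)u,\ \sym(Q)(\pmb\eta)\gamma_\wedge u+\sym(Q')(\pmb\eta)h\big)
\end{gathered}
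\end{equation}
is surjective. Then the range of
\begin{equation*}
\begin{gathered}
T:H^1_\trb(\M;E)\oplus H^{\agen'}(\Y;J')\to L^2(\M;F)\oplus H^{\agen}(\Y;J),\\
T(u,h)=(Au,\ Q\gamma_Au+Q'h)
\end{gathered}
\end{equation*}
has finite codimension.
\end{proposition}

\begin{proof}
We construct a right inverse of $T$ modulo compact operators. Composing with the order reductions of \ref{Reduction} in the appendix, we may assume $\agen=0$ and $\agen'=0$. A product $\chi=\chi_1(x)\chi_0(y)$ with $\chi_1(0)=1$ will act on pairs by $\chi(f,g)=(\chi f,\chi_0g)$.

\smallskip
\emph{The local form of $T$.} Take a chart centered at $y_0\in\Y$, with $q\geq1$, and identify $J$ and $J'$ with $\C^n$ and $\C^{n'}$ there. Put $d'=\sym(Q')$ and
\begin{equation*}
X_0=\W\oplus L^2(\R^q;\C^N\oplus\C^{n'}),\qquad Y_0=L^2(\R^q;\Ha_F\oplus\C^n).
\end{equation*}
For $(w,\phi,h)\in X_0$ define, on $\{x<\eps_0,\ y\in U\}$,
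\begin{equation*}
T_1(w,\phi,h)=\big(Aw+\op(c)\phi,\ \op(d)\phi+\op(d')h\big).
\end{equation*}
With $\psi$ and $\Theta$ as in Proposition~\ref{Extension}, let $\Theta'(w,\phi,h)=(\Theta(w,\phi),\psi_0h)$. The argument that gave \eqref{QTheta} also gives $Q'\psi_0\equiv\psi_0\op(d')$. Hence, for every such $\psi$,
\begin{equation}\label{LocalForm}
T\Theta'\equiv\psi T_1.
\end{equation}

\smallskip
\emph{The frozen problem.} Define $T_0:X_0\to Y_0$ like $T_1$, but with $A$ replaced by $A_\wedge(0,D_y)$ and with the symbols $c$, $d$, $d'$ evaluated at $y=0$. By Plancherel's theorem and the scaling of the norms, the substitutions
\begin{equation*}
W(\eta)=|\eta|\,\kappa_{|\eta|}^{-1}\widehat w(\eta),\qquad f\mapsto\kappa_{|\eta|}^{-1}\widehat f(\eta)
\end{equation*}
are isomorphisms of $\W$ onto $L^2(\R^q;V)$ and of $L^2(\R^q;\Ha_F)$ onto itself. Apply them, and the Fourier transform in the remaining components. By \eqref{Homogeneity}, $T_0$ becomes multiplication by $t(\eta/|\eta|)$, where for $|\xi|=1$
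\begin{equation*}
\begin{gathered}
t(\xi):V\oplus\C^N\oplus\C^{n'}\to\Ha_F\oplus\C^n,\\
t(\xi)(W,\phi,h)=\big(A_\wedge(0,\xi)(W+\omega\pmb\tau(0)\phi),\ d(0,\xi)\phi+d'(0,\xi)h\big).
\end{gathered}
\end{equation*}
By Lemma~\ref{Cone} this is the map \eqref{BoundarySymbol}, so it is surjective. It is norm continuous in $\xi$, so its right inverse $t^*(tt^*)^{-1}$ is continuous and bounded on the unit sphere. Therefore $T_0$ has a bounded right inverse.

\smallskip
\emph{The perturbation.} Let $\mathbf 1_\eps$ multiply the first component by the characteristic function of $\{x<\eps,\ |y|<\eps\}$, and the second by that of $\{|y|<\eps\}$. On the first of these sets the coefficients $a$, $b_j$, $S$ of $A$ differ by $O(\eps)$ from their values at $x=0$, $y=0$. Together with Lemma~\ref{OpLemma}(2), this gives
\begin{equation*}
\|\mathbf 1_\eps(T_1-T_0)\|_{X_0\to Y_0}=O(\eps).
\end{equation*}
Fix $\eps$ so small that $T_\eps=T_0+\mathbf 1_\eps(T_1-T_0)$ has a bounded right inverse $R$, given by a Neumann series. Choose $\psi$ supported in $\{x<\eps,\ |y|<\eps\}$ and equal to $1$ on $\{x\leq\eps/2,\ |y|\leq\eps/2\}$. Then $\psi T_1=\psi T_\eps$. For every $\chi$ supported in the latter set, \eqref{LocalForm} gives
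\begin{equation}\label{LocalInverse}
T\,\Theta'R\chi\equiv\psi T_\eps R\chi=\chi.
\end{equation}

If $q=0$, the boundary components over $y_0$ are finite-dimensional and may be dropped. The same argument then yields \eqref{LocalInverse} with $X_0=\dot V$, $\Theta'w=(\psi w,0)$ and $T_0=\bA_{y_0}$, which is invertible by Lemma~\ref{Cone}.

\smallskip
\emph{Patching.} Cover $\Y$ by finitely many of the sets $\{|y|<\eps/2\}$ just obtained, and let $\{\chi_0^s\}$ be a subordinate partition of unity. Let $\chi_1$ be a cut-off function with support so small that \eqref{LocalInverse} applies to each $\chi^s=\chi_1\chi_0^s$. Let $P$ be a properly supported parametrix of $A$ on $\open\M$. The operator $P(1-\chi_1)$ maps $L^2$ boundedly into $H^1$ sections supported in a fixed compact subset of $\open\M$. Such sections belong to $H^1_\trb$ and have trace zero. So $R_{\mathrm{int}}(f,g)=(P(1-\chi_1)f,0)$ satisfies $TR_{\mathrm{int}}(f,g)\equiv((1-\chi_1)f,0)$, and
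\begin{equation*}
T\Big(R_{\mathrm{int}}+\sum_s\Theta'_sR_s\chi^s\Big)\equiv I.
\end{equation*}
Thus the range of $T$ has finite codimension.
\end{proof}

\section{Boundary value problems}\label{sec-BVP}

We now add to \eqref{wElliptic} and \eqref{NoRoots} the remaining hypotheses of \cite[Section 9]{KrMe16}. The first is that for all $\pmb\eta\in T^*\Y\minus0$
\begin{equation}\label{NormalAssumption}
\begin{gathered}
A_\wedge(\pmb\eta):\Dom_{\min}(A_\wedge(\pmb\eta))\to\Ha_F\ \text{ is injective},\\
A_\wedge(\pmb\eta):\Dom_{\max}(A_\wedge(\pmb\eta))\to\Ha_F\ \text{ is surjective}.
\end{gathered}
\end{equation}
Let $\kerb_{\pmb\eta}\subset\trb_y$ be the image under $\gamma_\wedge$ of the kernel of the second map. Let $\target\to\Y$ be a vector bundle with endomorphism $\agen$, let $\mu\in\R$, and let
\begin{equation*}
B\in\Psi^\mu_{1,\delta}(\Y;(\trb,-\gen),(\target,\agen)),\qquad
\Pi=\Pi^2\in\Psi^0_{1,\delta}(\Y;(\target,\agen),(\target,\agen))
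\end{equation*}
have twisted homogeneous principal symbols. The boundary condition is called elliptic if
\begin{equation}\label{EllipticBC}
\sym(\Pi B)(\pmb\eta):\kerb_{\pmb\eta}\to\operatorname{ran}\sym(\Pi)(\pmb\eta)\ \text{ is bijective for all }\pmb\eta\in T^*\Y\minus0.
\end{equation}

\begin{theorem}[Krainer and Mendoza]\label{Main}
If \eqref{wElliptic}, \eqref{NoRoots}, \eqref{NormalAssumption} and \eqref{EllipticBC} hold, then
\begin{equation}\label{BVP}
\begin{bmatrix}A\\ \Pi B\gamma_A\end{bmatrix}:H^1_\trb(\M;E)\to
\begin{matrix}L^2(\M;F)\\ \oplus\\ \Pi H^{1-\mu+\agen}(\Y;\target)\end{matrix}
\end{equation}
is a Fredholm operator.
\end{theorem}

\begin{proof}
Put $\bgen=1-\mu+\agen$ and $Q=\Pi B$. Then $Q\in\Psi(1-\gen,\bgen)$ and $\Pi\in\Psi(\bgen,\bgen)$, so \eqref{BVP} is bounded. It suffices to show that its cokernel and kernel are finite-dimensional. We omit $\pmb\eta$ from the notation for symbols.

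\smallskip
\emph{The cokernel.} We apply Proposition~\ref{Existence} with $J=J'=\target$ and $Q'=I-\Pi$. Given $(f,g)\in\Ha_F\oplus\target_y$, use \eqref{NormalAssumption} to solve $A_\wedge u=f$. By \eqref{EllipticBC} we can add to $u$ an element of the kernel of $A_\wedge$ so that $\sym(Q)\gamma_\wedge u=\sym(\Pi)g$. Then \eqref{BoundarySymbol} maps $(u,g)$ to $(f,g)$, so it is surjective. The range of the corresponding operator $T$ is the direct sum of the range of \eqref{BVP} and $0\oplus(I-\Pi)H^{\bgen}$. Hence \eqref{BVP} has finite-dimensional cokernel.

\smallskip
\emph{The adjoint system.} Choose a Hermitian metric on $\target$, and define the formal adjoint $Q^\sharp$ by
\begin{equation*}
\{\tau,Q^\sharp h\}=(Q\tau,h)_{L^2(\Y;\target)}.
\end{equation*}
The adjoint of $1-\gen$ with respect to $\beta$ is $\gen^\star$, by Lemma~\ref{TraceBundle}(3). So \ref{Adjoint} in the appendix gives $Q^\sharp\in\Psi(-\bgen^*,-\gen^\star)=\Psi(1-\bgen^*,1-\gen^\star)$. Consider
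\begin{equation*}
\begin{gathered}
T^\star:H^1_{\trb^\star}(\M;F)\oplus H^{1-\bgen^*}(\Y;\target)\to L^2(\M;E)\oplus H^{1-\gen^\star}(\Y;\trb^\star),\\
T^\star(v,h)=(A^\star v,\ \gamma_{A^\star}v+Q^\sharp h).
\end{gathered}
\end{equation*}
We claim that its boundary symbol
\begin{equation}\label{AdjointSymbol}
(v,h)\mapsto\big(A^\star_\wedge v,\ \gamma_\wedge^\star v+\sym(Q^\sharp)h\big)\in\Ha_E\oplus\trb_y^\star
\end{equation}
is surjective.

By \eqref{NormalAssumption} and Lemma~\ref{Cone}, $A_\wedge$ on its minimal domain is injective, and its range has finite codimension and is therefore closed. Its Hilbert space adjoint, which is $A^\star_\wedge$ on its maximal domain, is thus surjective. It follows that the range of \eqref{AdjointSymbol} has finite codimension, hence is closed. Suppose that $(u,\tau)\in\Ha_E\oplus\trb_y$ annihilates this range, that is,
\begin{equation*}
(u,A_\wedge^\star v)+\beta_y(\tau,\gamma_\wedge^\star v)=0\ \text{ for all }v\in\Dom_{\max}(A^\star_\wedge),\qquad \sym(Q)\tau=0.
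\end{equation*}
Taking $v\in C_c^\infty$ gives $A_\wedge u=0$. Then \eqref{ConeGreen} gives $\beta_y(\tau-\gamma_\wedge u,\gamma_\wedge^\star v)=0$ for all $v$, so $\tau=\gamma_\wedge u\in\kerb_{\pmb\eta}$. By \eqref{EllipticBC}, $\tau=0$. Thus $u$ lies in the minimal domain, and $u=0$ by \eqref{NormalAssumption}. This proves the claim. By Proposition~\ref{Existence}, applied to $A^\star$, the range of $T^\star$ has finite codimension.

\smallskip
\emph{The kernel.} Let $u$ be in the kernel of \eqref{BVP}. Define a continuous antilinear functional on the target space of $T^\star$ by
\begin{equation*}
\ell_u(f,g)=(u,f)+\{\gamma_Au,g\}.
\end{equation*}
For smooth $h$, Green's formula \eqref{Green} gives
\begin{equation*}
\ell_u(T^\star(v,h))=(u,A^\star v)+\{\gamma_Au,\gamma_{A^\star}v\}+\{\gamma_Au,Q^\sharp h\}=(Au,v)+(Q\gamma_Au,h)=0.
\end{equation*}
By density, $\ell_u$ vanishes on the range of $T^\star$. The linear map $u\mapsto\ell_u$ is injective, so the dimension of the kernel is at most the codimension of that range, which is finite.
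\end{proof}

\appendix

\section{Pseudodifferential operators of variable order}\label{app-Calculus}

We collect the definitions and rules from \cite[Sections 2--7]{KrMe15} that were used above. They concern only bundles of finite rank on the closed manifold $\Y$.

Fix $0<\delta<1$, and let $J\to\Y$ be a vector bundle with a smooth endomorphism $\agen$. A local frame is $\delta$-admissible if it respects a splitting of $J$ into $\agen$-invariant subbundles on which the eigenvalues of $\agen$ stay in disjoint compact sets of diameter less than $\delta$. Such frames exist near every point. The class $\Psi^\mu_{1,\delta}(\Y;(J_1,\agen_1),(J_2,\agen_2))$ consists of the pseudodifferential operators whose symbols in such frames satisfy, locally uniformly in $y$,
\begin{equation*}
\big\|\langle\eta\rangle^{\agen_2(y)}\big(D_y^\alpha\partial_\eta^{\alpha'} p(y,\eta)\big)\langle\eta\rangle^{-\agen_1(y)}\big\|\leq C_{\alpha\alpha'}\langle\eta\rangle^{\mu-|\alpha'|+\delta|\alpha|}.
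\end{equation*}
The class does not change if the same real number is added to $\agen_1$ and $\agen_2$, or if $(\mu,\agen_2)$ is replaced by $(0,\agen_2-\mu)$. We may therefore take $\mu=0$.

An operator $P$ of order $0$ has twisted homogeneous principal symbol if its symbol agrees for large $\eta$, up to one of negative order, with a smooth homomorphism $\sym(P)$ on $T^*\Y\minus0$ such that
\begin{equation}\label{Twisted}
\sym(P)(\varrho\pmb\eta)=\varrho^{-\agen_2}\sym(P)(\pmb\eta)\varrho^{\agen_1},\quad\varrho>0.
\end{equation}
We write $\Psi(\agen_1,\agen_2)$ for the set of these operators, leaving the bundles implicit. The following statements hold.

\begin{enumerate}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{LocalSymbols} Let $p$ be a smooth symbol, in $\delta$-admissible frames, that satisfies the homogeneity relation \eqref{Twisted} for large $\eta$ and $\varrho\geq1$. Then $\psi\op(p)\varphi\in\Psi(\agen_1,\agen_2)$ for all smooth $\psi,\varphi$ with compact support in the chart.
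\item If $P\in\Psi(\agen_1,\agen_2)$ and $P'\in\Psi(\agen_2,\agen_3)$, then $P'P\in\Psi(\agen_1,\agen_3)$ and $\sym(P'P)=\sym(P')\sym(P)$.
\item\label{Adjoint} The formal adjoint of $P\in\Psi(\agen_1,\agen_2)$, acting on the antidual bundles, belongs to $\Psi(-\agen_2^*,-\agen_1^*)$. Its principal symbol is the adjoint of $\sym(P)$.
\item The Sobolev space $H^\agen(\Y;J)$ is a Hilbert space of distributions in which $C^\infty(\Y;J)$ is continuously and densely embedded, and $H^0=L^2$. Every $P\in\Psi(\agen_1,\agen_2)$ is bounded from $H^{\agen_1}$ to $H^{\agen_2}$.
\item\label{Reduction} For each $(J,\agen)$ there is an invertible $\Lambda\in\Psi(\agen,0)$, acting on sections of $J$, with $\Lambda^{-1}\in\Psi(0,\agen)$.
\end{enumerate}

When both endomorphisms vanish, the classes are H\"ormander's classes of type $(1,\delta)$. In particular, an element of $\Psi(0,0)$ with principal symbol zero is compact on $L^2$. If the spectrum of $\agen$ lies in $\Re\lambda>0$, then $\langle\eta\rangle^{-\agen}$ is bounded. In that case $\Lambda^{-1}$ has order $0$ in H\"ormander's sense and is bounded on $L^2$, which gives a continuous inclusion
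\begin{equation}\label{Embedding}
H^\agen(\Y;J)=\Lambda^{-1}L^2(\Y;J)\subset L^2(\Y;J).
\end{equation}

\end{document}
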